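\documentclass{amsart}
\usepackage{amssymb, amsthm, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{theorem}

\def\phi{\varphi}
\def\Ext{\operatorname{Ext}}
\def\Hom{\operatorname{Hom}}
\def\Tor{\operatorname{Tor}}
\def\rad{\operatorname{rad}}
\def\fa{\mathfrak a}\def\fb{\mathfrak b}\def\fc{\mathfrak c}
\def\fm{\mathfrak m}\def\fn{\mathfrak n}
\def\fp{\mathfrak p}\def\fq{\mathfrak q}
\def\FF{\mathbb F}\def\KK{\mathbb K}\def\QQ{\mathbb Q}\def\ZZ{\mathbb Z}

\begin{document}
\title{Local cohomology and families of $F$-pure rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
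Singh and Walther used pure endomorphisms to embed $\Ext$ modules in local
cohomology. We obtain such embeddings, with no endomorphism, for flat families
of $F$-pure rings over any Noetherian base, in particular in mixed
characteristic. We also show that their cofinal chain of embeddings need not
exist in characteristic zero, even for an ideal that is $F$-pure modulo every
prime. As a substitute, we prove a linear bound that holds for all ideals of a
polynomial ring over a field.
\end{abstract}
\maketitle

\section{Introduction}

Rings are commutative and Noetherian, with the exception of perfections, rings
of Witt vectors, and the Weyl algebra. Each ideal $\fa$ of a ring $R$ comes with
natural maps
\[
\Ext^i_R(R/\fa,R)\longrightarrow H^i_\fa(R)=\varinjlim_t\Ext^i_R(R/\fa^t,R)\,.
\]
We call $\fa$ \emph{full} if these are injective for every $i$. A \emph{full
chain} for $\fa$ is a decreasing chain of full ideals cofinal with the powers of
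$\fa$; it exhibits each $H^i_\fa(R)$ as a union of $\Ext$ modules. Eisenbud,
Musta\c t\u a, and Stillman posed two questions about polynomial rings.

\begin{question}\cite[Question~6.1]{EMS}\label{Q1}
Which ideals have a full chain?
\end{question}

\begin{question}\cite[Question~6.2]{EMS}\label{Q2}
Which ideals are full?
\end{question}

Square-free monomial ideals have both properties \cite{Ly1,Mu}. The main theorem
of Singh and Walther \cite[Theorem~2.8]{SW} gives both properties when $R$ is
regular and has a flat endomorphism $\phi$ such that the ideals $\phi^t(\fa)R$
form a decreasing chain cofinal with the powers of $\fa$, and $\phi$ is pure on
$R/\fa$. The Frobenius map qualifies if $R$ has characteristic $p$ and $R/\fa$ is
$F$-pure \cite[Theorem~1.3]{SW}.

Much has since been learned about rings containing a field. In characteristic
$p$, Dao, De Stefani, and Ma \cite{DDM} showed that an ideal of a regular local
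ring is full precisely if the quotient is \emph{$F$-full}, meaning that its local
cohomology is generated by the image of Frobenius. The Frobenius powers are then
a full chain. In characteristic zero, Ma, Schwede, and Shimomoto \cite{MSS}
proved that ideals defining Du Bois singularities are full, and full chains are
known in special cases such as generic maximal minors \cite{RWW}. Koll\'ar and
Kov\'acs \cite{KK} treated flat families over a field with $F$-pure or Du Bois
fibers. Fullness also deforms \cite[Theorem~3.1]{DDM}, but that theorem excludes
the passage from characteristic $p$ to mixed characteristic.

Our main result, Theorem~\ref{thm:main}, requires no endomorphism, no ground
field, and no regularity. For polynomial rings it reads as follows.

\begin{theorem}\label{thm:intro}
Let $S$ be any Noetherian ring, $R$ a localization of $S[x_1,\dots,x_d]$, and
$\fa$ an ideal such that $R/\fa$ is flat over $S$. Suppose that the fibers of
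$S\to R/\fa$ are $F$-pure at the maximal ideals of $R/\fa$. Then
\[
\Ext^i_R(R/\fa,R\otimes_SM)\longrightarrow H^i_\fa(R\otimes_SM)
\]
is injective for every $i$ and every $S$-module $M$. In particular, $\fa$ is full.
\end{theorem}

The new case is that in which the characteristic $p$ of a fiber is nonzero in
$S$. Local cohomology classes of the fiber then need not lift to thickenings, and
the $\Ext$ modules need not be flat over $S$. We show that the only obstructions
to lifting are the Bockstein maps of the Witt vectors of the fiber. Such maps go
back to Serre \cite{Se}. Bockstein maps on local cohomology were studied in
\cite{SW2}, and $p$-adic methods were applied to Cohen-Macaulay algebras in
\cite{Bh}.

When $R$ has prime characteristic or is smooth over $\ZZ$, the hypotheses of
\cite[Theorem~2.8]{SW} imply those of Theorem~\ref{thm:main}; see
Proposition~\ref{prop:compare}. In contrast with characteristic $p$, one cannot
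weaken $F$-purity to $F$-fullness; see Example~\ref{ex:reisner}.

The natural next step would be a full chain under the hypotheses of
Theorem~\ref{thm:intro}, or for Du Bois singularities. We show that both
statements are false.

\begin{theorem}\label{thm:counter}
Let $\KK$ be a field.
\begin{enumerate}
\item In $\KK[x_1,x_2,x_3,y_1,y_2,y_3]$, the ideal
\[
\fa=x_3\cdot(x_1y_2-x_2y_1,\ x_2y_3-x_3y_2,\ x_1y_3-x_3y_1)
\]
is full. It defines an $F$-pure ring in every positive characteristic, and a Du
Bois ring in characteristic zero. It has a full chain if and only if $\KK$ has
positive characteristic.
\item No full ideal of $\KK[x,y,z,w]$ has radical $(x+z)\cap(x,y)\cap(z,w)$.
\end{enumerate}
\end{theorem}

In positive characteristic, an ideal without a full chain is already provided by
\cite[Example~3.7]{SW} together with \cite[Example~4.11]{MSS}, which rests on
\cite{Bh}. We know of no earlier example in characteristic zero.

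Although injectivity can fail for every thickening, the kernels disappear
quickly. Theorem~\ref{thm:linear} states that for any ideal $\fa$ of a polynomial
ring over a field, there is a constant $N$ such that the kernel of
$\Ext^i_R(R/\fa^t,R)\to H^i_\fa(R)$ maps to zero in $\Ext^i_R(R/\fa^{Nt},R)$, for
all $i$ and $t$.

\section{$F$-pure fibers and Witt vectors}

A ring map $T\to T'$ is \emph{pure} if $M\to T'\otimes_TM$ is injective for every
$T$-module $M$. A ring of prime characteristic is \emph{$F$-pure} if its
Frobenius endomorphism $F$ is pure.

Fix an $F$-pure local ring $(T,\fm)$ of characteristic $p$, and generators
$x_1,\dots,x_r$ of $\fm$. We write $\check C(-)$ for the \v Cech complex on these
elements, or on chosen lifts of them, and set $x_\sigma=\prod_{i\in\sigma}x_i$.
The ring $T$ is reduced, and its inclusion in the perfection
$P=\bigcup_eT^{1/p^e}$ is pure. Set
\[
H=\bigoplus_iH^i_\fm(T)\qquad\text{and}\qquad H_\infty=\bigoplus_iH^i_\fm(P)\,.
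\]

\begin{remark}\label{rem:retract}
Let $E$ be the injective hull of $T/\fm$. The injection $E\to P\otimes_TE$ splits,
so there is a $T$-linear map $\rho\colon P\to\Hom_T(E,E)=\widehat T$ with
$\rho(1)=1$. It induces $\rho_*\colon H_\infty\to H$, and
\[
\rho_*(a\eta)=\rho(a)\eta\qquad\text{for }a\in P\text{ and }\eta\in H\,.
\]
In particular $H\subseteq H_\infty$. Frobenius acts bijectively on $H_\infty$, and
each element of $H_\infty$ is carried into $H$ by some power of $F$.
\end{remark}

The next lemma is a form of Ma's anti-nilpotence theorem \cite{Ma}. The
descending chain argument comes from \cite[Lemma~2.5]{SW}.

\begin{lemma}\label{lem:fix}
For $\xi\in H\oplus H$ and $e\ge0$, there is a finite sum
$u=\sum_{l\ge e}a_lF^l$, with $a_l\in T$, such that $u(\xi)=\xi$.
\end{lemma}

\begin{proof}
Let $N_j$ be the $T$-span of $F^j\xi,F^{j+1}\xi,\dots$. As $H\oplus H$ is Artinian,
we have $F^j\xi\in N_{j+1}$ for some $j$. Applying $F^{-j}$ gives $\xi\in PN_1$.
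Since $N_1$ is a $\widehat T$-module, applying $\rho_*$ gives $\xi\in N_1$. It
follows that $F^j\xi\in N_{j+1}$ for every $j$, and so $N_0=N_e$.
\end{proof}

\begin{remark}\label{rem:bockstein}
Let $C$ be the \v Cech complex with terms
$C^i=\bigoplus_{|\sigma|=i}W(P_{x_\sigma})$, where $W$ denotes $p$-typical Witt
vectors. The rings $P_{x_\sigma}$ are perfect, so $C$ has no $p$-torsion and
$C/pC=\check C(P)$. If $z\in C$ is a cocycle modulo $p$, let $[z]\in H_\infty$ be
its class. For $j\ge1$, put
\[
G_j=\{([z],[b])\ :\ z,b\in C,\ dz=p^jb\}\ \subseteq\ H_\infty\oplus H_\infty\,.
\]
Here $db=0$ automatically. The set $G_j$ is a $P$-submodule, graded by the degree
of $z$, and it is stable under $F$, since $W(P)$ and $F$ act on $C$. Let $Z_j$ and
$Y_j$ be its first and second projections, and put $Y_0=0$. We claim that
\begin{equation}\label{eq:graph}
(\zeta,0)\in G_j\iff\zeta\in Z_{j+1}\,,\qquad
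(0,\beta)\in G_j\iff\beta\in Y_{j-1}\,.
\end{equation}
Suppose $dz=p^jb$. If $b=dc+pb'$, then $d(z-p^jc)=p^{j+1}b'$. If $z=dc+pz'$, then
$dz'=p^{j-1}b$. This proves the forward implications. The converses follow on
multiplying $b$, respectively $z$, by $p$. Consequently
\[
0=Y_0\subseteq Y_1\subseteq Y_2\subseteq\dots\subseteq Z_2\subseteq Z_1=H_\infty\,,
\]
and $G_j$ induces the Bockstein isomorphism $Z_j/Z_{j+1}\to Y_j/Y_{j-1}$.
\end{remark}

Purity allows us to restrict these isomorphisms to $H$. Set
$G'_j=G_j\cap(H\oplus H)$, $Z'_j=Z_j\cap H$, and $Y'_j=Y_j\cap H$.

\begin{lemma}\label{lem:restrict}
The projections of $G'_j$ are $Z'_j$ and $Y'_j$. Hence $G'_j$ induces a $T$-linear
isomorphism $Z'_j/Z'_{j+1}\to Y'_j/Y'_{j-1}$ of degree one.
\end{lemma}

\begin{proof}
Given $\zeta\in Z'_j$, choose $\beta$ with $(\zeta,\beta)\in G_j$, and $e$ with
$F^e\beta\in H$. By Lemma~\ref{lem:fix}, some $u=\sum_{l\ge e}a_lF^l$ fixes
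$\zeta$. Then $u(\zeta,\beta)=(\zeta,u\beta)$ lies in $G'_j$. The same argument
applies to the second projection. The last assertion now follows from
\eqref{eq:graph}.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $B\to T$ be a surjection of rings with nilpotent kernel. For each
$(\zeta,\beta)\in G'_j$, there exist $\tilde z,\tilde b\in\check C(B)$, with
$d\tilde z=p^j\tilde b$ and $d\tilde b=0$, whose images in $\check C(T)$ represent
$\zeta$ and $\beta$.
\end{lemma}

\begin{proof}
Let $J$ be the kernel. It contains $p$, so $p^nB=0$ for some $n$. Take $c\ge n$
with $J^{p^{c-n+1}}=0$. The ghost map
\[
W(B)\longrightarrow B\,,\qquad
(b_0,b_1,\dots)\longmapsto\sum_{l=0}^cp^lb_l^{p^{c-l}}\,,
\]
is a ring homomorphism that kills every vector whose first $n$ coordinates lie in
$J$. It therefore factors through the ring $W_n(T)$ of Witt vectors of length $n$.
The same holds for each localization $B_{x_\sigma}$, with the same $c$, so we get a
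map of complexes
\[
\theta\colon\bigoplus_\sigma W_n(T_{x_\sigma})\longrightarrow\check C(B)\,.
\]
Modulo $J$, it sends $(a_0,\dots,a_{n-1})$ to $a_0^{p^c}$.

Write $(\zeta,\beta)=([z],[b])$ with $dz=p^jb$ in $C$. For all large $l$, the first
$n$ Witt coordinates of $F^lz$ and $F^lb$ lie in the subrings
$T_{x_\sigma}\subseteq P_{x_\sigma}$. Truncating and applying $\theta$, we see that
the conclusion of the lemma holds for the pair $F^{l+c}(\zeta,\beta)$. The pairs
for which the conclusion holds form a $T$-module, because the differential of
$\check C(B)$ is $B$-linear. By Lemma~\ref{lem:fix}, this module contains
$(\zeta,\beta)$.
\end{proof}

It follows that the local cohomology complex of an infinitesimal deformation of
$T$ is constant, and is defined over $\ZZ$.

\begin{theorem}\label{thm:constant}
Let $(S,\fn,k)$ be an Artinian local ring with $p^nS=0$, and let $A$ be a flat
local $S$-algebra such that $T=A/\fn A$ is $F$-pure. There is a bounded complex $L$
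of free Abelian groups, depending only on $n$ and the $k$-algebra $T$, with the
following property. For every surjection of $S$-algebras $B\to A$ with nilpotent
kernel, there is an $S$-linear map of complexes
$L\otimes_\ZZ S\to\check C(B)$ such that the composite
\[
L\otimes_\ZZ S\longrightarrow\check C(B)\longrightarrow\check C(A)
\]
is a quasi-isomorphism.
\end{theorem}

\begin{proof}
Consider the filtration of graded $k$-vector spaces
\[
0=Y'_0\subseteq\dots\subseteq Y'_{n-1}\subseteq Z'_n\subseteq\dots\subseteq Z'_1=H\,.
\]
For each $1\le j<n$, choose homogeneous pairs $(\zeta,\beta)\in G'_j$ whose first
entries give a basis of $Z'_j/Z'_{j+1}$. This is possible by
Lemma~\ref{lem:restrict}, and the second entries then give a basis of
$Y'_j/Y'_{j-1}$. Choose also homogeneous elements $\gamma\in Z'_n$ giving a basis
of $Z'_n/Y'_{n-1}$. Together, the elements $\zeta,\beta,\gamma$ form a basis of
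$H$. Let $L$ be free on corresponding symbols $e_\zeta,e_\beta,e_\gamma$, with
\[
de_\zeta=p^je_\beta\quad\text{for a pair chosen from }G'_j\,,\qquad
de_\beta=de_\gamma=0\,.
\]

Send $e_\zeta$ and $e_\beta$ to homogeneous lifts given by Lemma~\ref{lem:lift}.
Each $\gamma$ is the first entry of a pair in $G'_n$, and $p^nB=0$, so the same
lemma lifts $\gamma$ to a cocycle of $\check C(B)$. Send $e_\gamma$ to it. This
defines the map of complexes.

The complex $L\otimes k$ has zero differential and maps isomorphically onto $H$.
Thus the cone of $L\otimes S\to\check C(A)$ is a complex of flat $S$-modules that
becomes exact on tensoring with $k$. As $S$ has a finite filtration with factors
$k$, the cone is exact.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Let $S\to R$ be a flat homomorphism, and $\fa$ an ideal of $R$ such that $R/\fa$ is
flat over $S$. Suppose that for each maximal ideal $\fm\supseteq\fa$, with
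contraction $\fn$ to $S$, the ring $R_\fm/\fn R_\fm$ is Gorenstein and
$R_\fm/(\fa R_\fm+\fn R_\fm)$ is $F$-pure. Then
\[
\Ext^i_R(R/\fa,R\otimes_SM)\longrightarrow H^i_\fa(R\otimes_SM)
\]
is injective for every $i$ and every $S$-module $M$. Moreover, $\phi(\fa)R'$ is a
full ideal of $R'$ for every flat homomorphism $\phi\colon R\to R'$.
\end{theorem}

\begin{proof}
The last statement follows from the case $M=S$ by flat base change. For the first,
we may localize, and assume that $(S,\fn)\to(R,\fm)$ is local with
$\fa\subseteq\fm$. Put $A=R/\fa$. Both sides commute with direct limits in $M$, so
we may take $M$ finitely generated.

The map
\[
\Ext^i_R(A,R\otimes_SM)\longrightarrow\prod_l\Ext^i_R(A,R\otimes_SM/\fn^lM)
\]
is injective: compute with a resolution of $A$ by finite free modules, and apply
Krull's intersection theorem to cochains modulo coboundaries. We may thus assume
that $\fn^lM=0$ for some $l$. Replacing $S$ and $R$ by $S/\fn^l$ and $R/\fn^lR$
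does not change local cohomology. Nor does it change the $\Ext$ module, since
\[
\Tor^R_j(A,R/\fn^lR)=\Tor^S_j(A,S/\fn^l)=0\qquad\text{for }j>0\,.
\]
So we may assume that $S$ is Artinian. It suffices to prove that
\begin{equation}\label{eq:goal}
\Ext^i_R(A,R\otimes_SM)\longrightarrow\Ext^i_R(B,R\otimes_SM)
\end{equation}
is injective for $B=R/\fa^t$ and each $t\ge1$.

Let $E_S$ be the injective hull of $S/\fn$. The ring $R$ is now Cohen-Macaulay, say
of dimension $d$, with canonical module $\omega=R\otimes_SE_S$; see
\cite[Theorem~3.3.14]{BH}. Let $Q$ be a resolution of $\Hom_S(M,E_S)$ by finite
free $S$-modules. Then $\Hom_S(Q,E_S)$ resolves $M$, so $R\otimes_SM$ is
quasi-isomorphic to $\Hom_R(R\otimes_SQ,\omega)$. Hence
\[
\Ext^i_R(B,R\otimes_SM)\cong\Ext^i_R(B\otimes_SQ,\omega)\,,
\]
and likewise for $A$. By local duality, the Matlis dual of \eqref{eq:goal} is
\[
H^{d-i}(\check C(B)\otimes_SQ)\longrightarrow H^{d-i}(\check C(A)\otimes_SQ)\,.
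\]
This is surjective by Theorem~\ref{thm:constant}, because tensoring with $Q$
preserves quasi-isomorphisms.
\end{proof}

Theorem~\ref{thm:intro} is a special case. Taking $S=\FF_p$ and $\phi=F^t$ recovers
\cite[Theorem~1.3]{SW}. Taking $S=\ZZ$ gives a deformation result in the case left
out of \cite[Theorem~3.1]{DDM}.

\begin{corollary}\label{cor:deform}
Let $(A,\fm)$ be a local ring in which the prime integer $p\in\fm$ is a
nonzerodivisor. If $A/pA$ is $F$-pure, then $H^i_\fm(B)\to H^i_\fm(A)$ is
surjective for all $i$ and every surjection $B\to A$ with nilpotent kernel. In
particular, $A$ is cohomologically full in the sense of \cite{DDM}.
\end{corollary}

\begin{proof}
Completion preserves the hypotheses. We may therefore write $B=R/\fb$ and
$A=R/\fa$, where $R$ is a power series ring over a Cohen ring. The map
$\Ext^j_R(A,R)\to H^j_\fa(R)$ is injective by Theorem~\ref{thm:main}, and factors
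through $\Ext^j_R(B,R)$. Now apply local duality.
\end{proof}

We next compare our hypotheses with those of Singh and Walther.

\begin{proposition}\label{prop:compare}
Let $S\to R$ be flat with regular fibers, and let $\phi$ be an $S$-algebra
endomorphism of $R$. Suppose that $\phi(\fa)\subseteq\fa$, that
$\phi^t(\fa)\subseteq\fa^2$ for some $t$, and that the induced endomorphism
$\bar\phi$ of $A=R/\fa$ is pure. Then $A$ is flat over $S$, and its fibers of
positive characteristic are $F$-pure.
\end{proposition}

\begin{proof}
For each $s$, some iterate of $\bar\phi$ factors as $A\to R/\fa^s\to A$, where the
second map is the natural one. For an ideal $I$ of $S$ we have
\[
\Tor_1^S(R/\fa^s,S/I)=(\fa^s\cap IR)/I\fa^s\,.
\]
By the Artin-Rees lemma, this maps to zero in $\Tor_1^S(A,S/I)$ for $s\gg0$. A pure
map of $S$-modules is injective on $\Tor$, so $\Tor_1^S(A,S/I)=0$. Thus $A$ is flat.

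Passing to a fiber, assume that $R$ is regular of characteristic $p$. Replace
$\phi$ by an iterate with $\phi(\fa)\subseteq\fa^{[p]}$. Let $R^m/U$ be a finitely
generated $A$-module, and suppose that the class of $v\in R^m$ is killed by base
change along the Frobenius of $A$. This means that $v^{[p]}\in U^{[p]}+\fa R^m$,
where $p$-th powers are taken coordinatewise. Applying $\phi$ gives
\[
\phi(v)^{[p]}\in V^{[p]}\,,\qquad\text{where }V=R\phi(U)+\fa R^m\,.
\]
The Frobenius of $R$ is faithfully flat, so $\phi(v)\in V$. The purity of
$\bar\phi$ now gives $v\in U$.
\end{proof}

With $S=\FF_p$ or $S=\ZZ$, we see that Theorem~\ref{thm:main} contains
\cite[Theorem~2.8]{SW} for rings of prime characteristic and for smooth
$\ZZ$-algebras. It also contains the case of a finite $\KK$-linear endomorphism of
a polynomial ring over any field $\KK$, and hence the case of square-free monomial
ideals. Indeed, $\fa$, $\phi$, and a splitting of $\bar\phi$ are then defined over
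a finitely generated subring $S$ of $\KK$.

\section{Examples}

We begin by showing that $F$-purity cannot be weakened to $F$-fullness in
Theorem~\ref{thm:main}, and that the flatness of $R/\fa$ cannot be dropped.

\begin{example}\label{ex:reisner}
Let $\Delta$ be the six-vertex triangulation of the real projective plane, with
Stanley-Reisner ideal $I_\Delta$. Deleting the sixth vertex leaves a M\"obius strip
$\Gamma$. Let $R$ be the localization of $\ZZ[x_1,\dots,x_6,z]$ at
$(2,x_1,\dots,x_6,z)$, and put
\[
\fa=I_\Delta R+(z^2,zx_6)\,.
\]
Then $A=R/\fa$ is a localization of $\ZZ[\Delta]\oplus z\,\ZZ[\Gamma]$, so it is
flat over $\ZZ$. By Hochster's formula, the only local cohomology of $\KK[\Delta]$
and $\KK[\Gamma]$ below degree three is $H^2_\fm$, which equals $H^1(\Delta;\KK)$
and $H^1(\Gamma;\KK)$ respectively.

Restriction $H^1(\Delta;\FF_2)\to H^1(\Gamma;\FF_2)$ is bijective. It follows that
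$H^i_\fm(\FF_2[\Delta])\to H^i_\fm(\FF_2[\Gamma])$ is onto for every $i$, so
$H^i_\fm(\FF_2[\Delta])$ generates $H^i_\fm(A/2A)$ over $A$. As $\FF_2[\Delta]$ is
$F$-pure, Lemma~\ref{lem:fix} shows that $A/2A$ is $F$-full.

Now localize at the prime $(x_1,\dots,x_6,z)$. Since $H^1(\Gamma;\QQ)\ne0$, the
module $\Ext^5_R(A,R)$ is nonzero there. But $H^5_\fa(R)$ vanishes there by
\cite[Corollary~4.2]{SW}, since $\rad\fa=I_\Delta R+(z)$ and $\QQ[\Delta]$ is
Cohen-Macaulay. Hence $\fa$ is not full.

Next, the ideal $(2)+I_\Delta$ of $\ZZ[x_1,\dots,x_6]$ defines an $F$-pure ring. It
is not full, by local duality, because
$H^1(\Delta;\ZZ/4)\to H^1(\Delta;\ZZ/2)$ is not surjective; compare \cite{SW2}.
\end{example}

Theorem~\ref{thm:counter} rests on the fact that a hypersurface can be thickened
in only one way.

\begin{lemma}\label{lem:divisor}
Let $R$ be a polynomial ring over a field, and $f$ an irreducible element. Let $I$
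be a proper radical ideal whose minimal primes have height two and do not contain
$f$. Assume that $H^i_I(R)_f=0$ for $i\ge3$. Then every full ideal $\fb$ with
radical $fI$ has the form $f^a\fc$, where $\rad\fc=I$ and $R/\fc$ is
Cohen-Macaulay.
\end{lemma}

\begin{proof}
Write $\fb=f^a\fc$ with $\fc\not\subseteq(f)$. Then $\fb\subseteq\fc\subseteq I$, and
$\fc$ has height two. The modules $\fb$ and $\fc$ are isomorphic. Also, the \v Cech
complexes for $fI$ over $R$ and for $I$ over $R_f$ agree in positive degrees. Hence,
for $i\ge2$, fullness gives an injection
\[
\Ext^i_R(R/\fc,R)\cong\Ext^i_R(R/\fb,R)\ \hookrightarrow\ H^i_{fI}(R)\cong H^i_I(R)_f\,.
\]
The cases $i\ge3$ show that $R/\fc$ has projective dimension two. It is therefore
Cohen-Macaulay, and its minimal primes are associated to $\Ext^2_R(R/\fc,R)$. The
case $i=2$ shows that none of these primes contains $f$. Each of them contains
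$fI$, hence contains $I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
(1) Let $\Delta_{ij}=x_iy_j-x_jy_i$, and let $I$ be the ideal of these minors, so
that $\fa=x_3I$. Over $\ZZ$, the ring $R/\fa$ is an extension of $R/(x_3)$ by the
semigroup ring $R/I$, so it is flat.

Suppose that $\KK$ has characteristic $p$. The ideal $I^{[p]}$ is $I$-primary by the
flatness of Frobenius, and $\Delta_{12},\Delta_{23}$ generate $IR_I$. Hence
$(\Delta_{12}\Delta_{23})^{p-1}I\subseteq I^{[p]}$. Thus
$g=x_3\Delta_{12}\Delta_{23}$ satisfies $g^{p-1}\fa\subseteq\fa^{[p]}$. The
lexicographic leading monomial of $g$ is $x_1x_2x_3y_2y_3$, so
$g^{p-1}\notin\fm^{[p]}$, where $\fm$ is the homogeneous maximal ideal. By Fedder's
criterion \cite{Fe}, $R/\fa$ is $F$-pure. Theorem~\ref{thm:main} now shows that
$\fa$ is full over $\ZZ$ and over every field, and that its Frobenius powers are a
full chain in positive characteristic. In characteristic zero, $R/\fa$ is Du Bois
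by \cite{Sc}.

Suppose now that $\KK$ has characteristic zero. Then $H^3_I(R)\ne0$, by an argument
of Hochster: the polynomial ring $\KK[\Delta_{12},\Delta_{13},\Delta_{23}]$ is the
ring of $\mathrm{SL}_2$-invariants of $R$, and so is a direct summand of $R$. Choose
$s$ such that
\begin{equation}\label{eq:nonzero}
\Ext^3_R(R/I^s,R)\longrightarrow H^3_I(R)
\end{equation}
is nonzero. A full chain would contain a full ideal $\fb\subseteq\fa^{2s}$ with
radical $\fa$. As $V(I)$ is smooth away from the origin, Lemma~\ref{lem:divisor}
applies with $f=x_3$, and gives $\fb=x_3^a\fc$ with $\rad\fc=I$ and $R/\fc$
Cohen-Macaulay. Now
\[
\fc\subseteq I^{(2s)}\subseteq I^s\,,
\]
where the second inclusion holds by \cite{ELS}, since $I$ is a prime of height two.
Thus \eqref{eq:nonzero} factors through $\Ext^3_R(R/\fc,R)=0$, a contradiction.

(2) Lemma~\ref{lem:divisor} applies to $f=x+z$ and $I=(x,y)\cap(z,w)$, again because
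$V(I)$ is smooth away from the origin. A full ideal with radical $fI$ would yield a
two-dimensional Cohen-Macaulay local ring with disconnected punctured spectrum.
This contradicts Hartshorne's connectedness theorem \cite{Ha}.
\end{proof}

Over $\ZZ$, the ideal in (1) satisfies the hypotheses of Theorem~\ref{thm:main} but
has no full chain. So it admits no endomorphism as in \cite[Theorem~2.8]{SW}, and
the converse of Proposition~\ref{prop:compare} fails.

\begin{remark}
The answer to Question~\ref{Q1} depends on the embedding, and not only on $R/\fa$.
Let $R$ be regular of characteristic $p$. Suppose that $R/\fa$ is a subring of an
$F$-pure ring $A'=(R/\fa)[t]$, and that $t^p$ is the image of some $h\in R$. Let
$\fb$ be the kernel of the map $R[X]\to A'$ with $X\mapsto t$. Define a flat
endomorphism $\psi$ of $R[X]$ by
\[
\psi(r)=r^p\ \text{ for }r\in R\,,\qquad\psi(X)=X+h\,.
\]
Modulo $(\fa,X)$ we have $\psi(g)=g(t)^p$, so $\psi(\fb)\subseteq(\fa,X)$. On the
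other hand, $\psi(\fb)R[X]$ contains $\fa^{[p]}$ and $\psi(X^p-h)=X^p$. By
Theorem~\ref{thm:main}, its Frobenius powers form a full chain for $(\fa,X)$.

This applies to the ideal of Theorem~\ref{thm:counter}\,(2). Take
\[
A'=\KK[t,u,v,y,w]/(tu,tv,uv,uy,vw)\,,\qquad x=t+v\,,\quad z=u-t\,,
\]
and note that $t^p=-x^{p-1}z$.
\end{remark}

Both ideals in Theorem~\ref{thm:counter} have a component of height one, and our
argument depends on it. We have not been able to settle the following.

\begin{question}
In a polynomial ring over a field of characteristic zero, does every prime ideal
defining Du Bois singularities have a full chain?
\end{question}

\section{A linear bound}

The next theorem needs no hypothesis on the ideal. In positive characteristic it
follows from a familiar Frobenius argument, as in \cite{Ly2}, so the point is
characteristic zero. There, Chen, Dirks, and Olano \cite{CDO} interpret the
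fullness of all powers of an ideal as strictness of a filtered complex of
$D$-modules. We use instead that good filtrations are always strict up to a shift.
Related bounds for Koszul cohomology are studied in \cite{AP}.

\begin{theorem}\label{thm:linear}
Let $\fa$ be an ideal of a polynomial ring $R$ over a field. There is an integer
$N\ge1$ such that, for all $i\ge0$ and $t\ge1$, the maps
\[
\Ext^i_R(R/\fa^t,R)\to H^i_\fa(R)\quad\text{and}\quad
\Ext^i_R(R/\fa^t,R)\to\Ext^i_R(R/\fa^{Nt},R)
\]
have the same kernel.
\end{theorem}

\begin{proof}
We may assume that $\fa=(f_1,\dots,f_r)$ with $r\ge1$ and each $f_j\ne0$. Put
$\fa^{[t]}=(f_1^t,\dots,f_r^t)$, so that
$\fa^{rt}\subseteq\fa^{[t]}\subseteq\fa^t$.

In characteristic $p$, the kernels for $t=1$ are finitely generated, so they die in
$\Ext^i_R(R/\fa^{[q_0]},R)$ for some power $q_0$ of $p$. Choose a power $q$ of $p$
with $t\le q<pt$. By the flatness of Frobenius, the kernel of
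$\Ext^i_R(R/\fa^{[q]},R)\to H^i_\fa(R)$ dies in $\Ext^i_R(R/\fa^{[qq_0]},R)$. Thus
$N=rpq_0$ works.

Assume now that the characteristic is zero. Let $K_t$ be the homological Koszul
complex on $f_1^t,\dots,f_r^t$, and let $C$ be the \v Cech complex on
$f_1,\dots,f_r$. Then $\Hom_R(K_t,R)$ is the subcomplex
$C_t=\bigoplus_\sigma Rf_\sigma^{-t}$ of $C$.

We first find $c\ge1$ such that
\begin{equation}\label{eq:poles}
C_t\cap dC\subseteq dC_{ct}\qquad\text{for all }t\ge1\,.
\end{equation}
Let $D_l$ denote the differential operators on $R$ of order at most $l$. Each
$f_\sigma$ satisfies a Bernstein equation
$\delta_\sigma(s)f_\sigma^{s+1}=b_\sigma(s)f_\sigma^s$ with $b_\sigma\neq0$. Let
$m$ bound the orders of the $\delta_\sigma$, and choose $a\ge1$ such that no
$b_\sigma$ has an integer root less than $-a$. Setting
$V_l=\bigoplus_\sigma D_lf_\sigma^{-a}$, we get
\[
C_t\subseteq V_{mt}\qquad\text{and}\qquad V_l\subseteq C_{l+a}\,.
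\]
The $V_l$ form a good filtration of the $D$-module $C$, and $d$ is $D$-linear. Hence
$V_l\cap dC$ and $dV_l$ are both good filtrations of $dC$. Any two good filtrations
are comparable up to a shift \cite[\S\,2.1]{HTT}, so there is $h\ge0$ with
$V_l\cap dC\subseteq dV_{l+h}$ for all $l$. This gives \eqref{eq:poles} with
$c=m+h+a$.

Next we compare Koszul cohomology with $\Ext$. View $R$ as a module over
$R'=R[y_1,\dots,y_r]$ through $y_j\mapsto f_j$, and put $J=(y_1,\dots,y_r)$. Then
$H_j(K_t)=\Tor_j^{R'}(R'/J^{[t]},R)$. The Artin-Rees lemma, applied to the
boundaries in a finite free resolution of $R$ over $R'$, gives $h'\ge0$ such that
\[
\Tor_j^{R'}(R'/J^{l+h'},R)\longrightarrow\Tor_j^{R'}(R'/J^l,R)
\]
is zero for all $j,l\ge1$. With $v=r+h'$ we have
$J^{[vt]}\subseteq J^{rt+h'}\subseteq J^{rt}\subseteq J^{[t]}$. Hence
$K_{vt}\to K_t$ is zero on homology in positive degrees.

In the derived category, a composite of $r$ maps that vanish on homology, between
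complexes with homology in degrees $1,\dots,r$, is zero. Apply this to the
truncations $\tau_{\ge1}$ of the Koszul complexes, and put $u=v^r$. We find that
$K_{ut}\to K_t$ factors through $H_0(K_{ut})=R/\fa^{[ut]}$. The natural surjection
therefore factors as $R/\fa^{[ut]}\to K_t\to R/\fa^{[t]}$, and the induced map on
$\Ext$ factors as
\begin{equation}\label{eq:factor}
\Ext^i_R(R/\fa^{[t]},R)\longrightarrow H^i(C_t)\longrightarrow
\Ext^i_R(R/\fa^{[ut]},R)\,.
\end{equation}

Finally, suppose that $\eta\in\Ext^i_R(R/\fa^t,R)$ dies in $H^i_\fa(R)$. Its image
in $H^i(C_t)$ dies in $H^i(C)$, hence in $H^i(C_{ct})$ by \eqref{eq:poles}. By
\eqref{eq:factor}, with $ct$ in place of $t$, the element $\eta$ dies in
$\Ext^i_R(R/\fa^{[uct]},R)$. Thus $N=ruc$ works.
\end{proof}

The linear order of growth is optimal.

\begin{example}
In $R=\KK[x,y,z,w]$, let $\fp=(x,y)$, $\fq=(z,w)$, and $\fa=(x+z)\fp\fq$. Then
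$\fa^t=(x+z)^t(\fp^t\cap\fq^t)$ and $H^3_\fa(R)=0$. The module
$\Ext^3_R(R/\fa^t,R)$ is Matlis dual to
\[
H^1_\fm\big(R/(\fp^t\cap\fq^t)\big)=R/(\fp^t+\fq^t)\,.
\]
For $s\ge t$, the transition map to $\Ext^3_R(R/\fa^s,R)$ is dual to
$(x+z)^{s-t}$ times the natural surjection, and this is nonzero when $s<2t$. Hence
$Nt$ cannot be replaced by $t+o(t)$ in Theorem~\ref{thm:linear}.
\end{example}

\end{document}
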